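\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Rel}{\mathbf{Rel}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Ctx}{\mathbf{Ctx}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\sem}[1]{\llbracket #1 \rrbracket}
\newcommand{\eq}[2]{\langle #1{=}#2\rangle}
\newcommand{\define}[1]{\textbf{#1}}
\allowdisplaybreaks

\title{The Exact Range of the\\ Generalized Relations Construction}
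\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Marsden and Genovese showed that a topos, an algebraic signature and an internal commutative quantale together determine an ordered hypergraph category of generalized relations. Their theorem supplies models, but does not say which process theories can be modelled in this way.

We strengthen it to an exact characterization. A small ordered hypergraph category embeds in a category of generalized relations if and only if it satisfies two inequalities. With the empty signature, over a Grothendieck topos, the embedding can be made full exactly when the category is also a quantaloid. We then determine the range of the construction over sets and over Boolean toposes. The first is cut out by finitely many further conditions. For the second we give an infinite family of rules, and prove that no finite set of first-order axioms can replace it.
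\end{abstract}

\section{Introduction}
Hypergraph categories describe processes whose wires may be split, merged, started and ended. Marsden and Genovese~\cite{MG} gave a concrete way of building them. One chooses a topos, a variety of algebras in it, and a commutative quantale~$Q$ of truth values. Their main theorem says that the algebras, with the $Q$-valued relations that respect the operations, form a hypergraph category with ordered hom-sets. Convex relations and distance-valued relations are two instances.

Someone who starts from a process theory needs to know whether any choice of these parameters will model it faithfully. We begin with two examples of what can stand in the way.

The first applies to all parameters. Let $\eta : I \to A$ start a wire and $\epsilon : A \to I$ end it. The relation $\eta \circ \epsilon$ is constantly the unit~$k$ of the quantale, whereas $1_A$ takes that value only on the diagonal. The scalar $\epsilon \circ \eta$ is a join of copies of~$k$. Therefore
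\begin{equation}\label{eq:relational}
1_A \leq \eta \circ \epsilon \qquad\text{and}\qquad \epsilon \circ \eta \leq 1_I .
\end{equation}
In words, cutting a wire or erasing an isolated dot can only make a diagram larger.

The second is particular to sets. Suppose that a scalar~$s$ satisfies $s \otimes 1_A = s \otimes (\eta \circ \epsilon)$. Then either $s = \bot$ or $A$ has at most one element. To prove $s \leq t$ we may thus assume that $A$ has at most one element, and use this assumption as often as we like. For ordinary relations nothing is gained, as we could carry a copy of~$s$ through the whole proof. In a general quantale $s$ cannot be copied, and the case distinction becomes a new proof principle.

These examples raise three questions.
\begin{itemize}
\item Are the inequalities~\eqref{eq:relational} the only obstruction in general?
\item What exactly are the further obstructions over sets?
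\item Does it matter that toposes with non-classical logic are allowed?
\end{itemize}
We answer all three, as follows.
\begin{itemize}
\item Theorem~\ref{thm:main} turns the theorem of~\cite{MG} into an equivalence. A small ordered hypergraph category embeds in a category of generalized relations exactly when it satisfies~\eqref{eq:relational}. For the empty signature we also identify the full subcategories.
\item Theorem~\ref{thm:set} characterizes the categories that embed in quantale-valued relations between sets.
\item Theorem~\ref{thm:boolean} does the same for Boolean toposes, or equivalently for products of set-based models.
\item Theorem~\ref{thm:nonfinite} shows that this last class has no finite first-order axiomatization. So two inequalities are complete for arbitrary toposes, while no finite list of rules is complete for classical ones.
\end{itemize}

\subsection*{Related Work}
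The most general descriptions of hypergraph categories are Fong's decorated corelations~\cite{Fong} and the cospan algebras of Fong and Spivak~\cite{FS}. Shulman~\cite{Shulman} and Siqueira~\cite{Siqueira} relate monoidal fibrations and generalized regular hyperdoctrines to double categories. These frameworks allow an abstract family of predicates as input, and do not ask whether the predicates can be realized as functions into a quantale. We use this viewpoint, which goes back to Lawvere~\cite{Lawvere}, as our starting language. Jen\v{c}a and Lindenhovius~\cite{JL} study abstract structure that quantale-valued relations share with other monoidal quantaloids.

Representation and completeness theorems are well established in the cartesian case, where every predicate can be copied and discarded~\cite{CW,FreydScedrov,BSS}. The inequalities~\eqref{eq:relational} are among the axioms used there. Without copying, Green~\cite{Green} characterized containment of conjunctive queries over several semirings, which concerns inequalities that hold without hypotheses. To our knowledge, none of the three classes considered here has been characterized before.

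Our proofs borrow several ideas. Theorem~\ref{thm:main} combines cospan algebras with the description of sup-lattices in presheaf toposes due to Joyal and Tierney~\cite{JT}, see also~\cite{Pitts}. The set-based models use witnesses in the manner of Henkin~\cite{Henkin} and the phase spaces of Girard~\cite{Girard}. The new difficulty there is to keep equality two-valued when hypotheses cannot be reused. Theorem~\ref{thm:nonfinite} is an analogue of Monk's theorem on relation algebras~\cite{Monk}, and follows the familiar strategy of building unrepresentable structures whose small parts are representable.

\section{Mathematical Background}
We recall the notions being compared. Proofs of our results are collected in the appendix.

\begin{definition}[Ordered Hypergraph Category]
A \define{hypergraph category} is a symmetric monoidal category with a special commutative Frobenius algebra $(\mu,\eta,\delta,\epsilon)$ on each object, compatible with the tensor and its unit~\cite{FS}. It is \define{ordered} if its hom-sets are partial orders for which $\circ$ and $\otimes$ are monotone. It is a \define{quantaloid} if, further, all joins exist in the hom-sets and composition preserves them in each argument.
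\end{definition}

\begin{definition}[Embedding]
A \define{hypergraph functor} is a strong symmetric monoidal functor that preserves the Frobenius algebras, modulo its coherence isomorphisms. It is an \define{embedding} if $f \leq g \Leftrightarrow Ff \leq Fg$ for all parallel $f$ and~$g$.
\end{definition}

All quantales are commutative and unital. Given a quantale $(Q,\otimes,k,\bigvee)$ in a topos~$\cE$, the category $\Rel^{\cE}(Q)$ has the objects of~$\cE$, and its morphisms $A \to B$ are the maps $A \times B \to Q$, ordered pointwise. In the internal language,
\begin{align*}
(S \circ R)(a,c) &= \textstyle\bigvee_b R(a,b) \otimes S(b,c),\\
1_A(a,a') &= \textstyle\bigvee \{ k \mid a = a' \}.
\end{align*}
For a variety $(\Sigma,E)$, the category $\Rel^{\cE}_{(\Sigma,E)}(Q)$ has the algebras as objects. Its morphisms are the relations with
\[
\textstyle\bigotimes_i R(a_i,b_i) \leq R(\sigma(a_1,\dots,a_n),\sigma(b_1,\dots,b_n))
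\]
for every $\sigma \in \Sigma$.

\begin{theorem}[{\cite[Sections III and V]{MG}}]\label{thm:MG}
$\Rel^{\cE}_{(\Sigma,E)}(Q)$ is an ordered hypergraph category. Its tensor is given by products, $\delta$ and $\epsilon$ are the graphs of the diagonal and terminal maps, and $\mu$ and $\eta$ are their converses.
\end{theorem}

Forgetting the operations embeds this category in $\Rel^{\cE}(Q)$. We say that $\cH$ \define{embeds over}~$\cE$ if it embeds in $\Rel^{\cE}_{(\Sigma,E)}(Q)$ for some variety and quantale. Equivalently, it embeds in some $\Rel^{\cE}(Q)$.

We use two results of~\cite{FS}. Cospans of finite sorted sets, composed by pushout, form the free hypergraph category on the set of sorts. Also, every hypergraph category is equivalent to a strict one whose objects are the lists of its objects.

\section{Predicates}
It is convenient to give names to wires and to treat diagrams as formulas.

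\begin{definition}
An ordered hypergraph category is \define{relational} if~\eqref{eq:relational} holds for every object~$A$.
\end{definition}

Fix a set $\Lambda$ of sorts. A \define{context} is a finite set of variables, each having a sort. Maps of contexts preserve sorts. They form a finitely cocomplete category $\Ctx_\Lambda$, which we take to be small.

\begin{definition}[Doctrine]
A \define{doctrine} $P$ consists of a partially ordered commutative monoid $(P(X),\cdot,1)$ for each context~$X$, with the following structure.
\begin{itemize}
\item[D1.] Each $f : X \to Y$ acts functorially by a monotone homomorphism $p \mapsto p[f]$ from $P(X)$ to $P(Y)$.
\item[D2.] This map has a left adjoint $\exists_f$.
\item[D3.] If $g' : Y \to W$ and $f' : Z \to W$ form a pushout of $f : X \to Y$ and $g : X \to Z$, then $(\exists_f q)[g] = \exists_{f'}(q[g'])$.
\item[D4.] $\exists_f(q \cdot p[f]) = (\exists_f q) \cdot p$.
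\end{itemize}
\end{definition}

We usually suppress substitution along inclusions. In particular the \define{scalars}, the elements of $P(\emptyset)$, may be used in any context. For $p \in P(X)$ we write $|p|$ for the scalar $\exists_{\emptyset \to X}\, p$. For $f : X \to Y$ we put $e_f = \exists_f 1$. The axioms give
\begin{equation}\label{eq:ef}
e_f \leq 1, \quad p \cdot e_f = \exists_f(p[f]), \quad e_f \cdot \exists_f r = \exists_f r .
\end{equation}
If $f$ just merges two variables $y$ and~$y'$, then $e_f$ is their equality predicate, written $\eq{y}{y'}$.

Now let $\cH$ be small and relational, and let $\Lambda$ be its set of objects. Write $\otimes X$ for the tensor of the sorts in~$X$. For $f : X \to Y$, the cospans $X \to Y \leftarrow Y$ and $Y \to Y \leftarrow X$ give morphisms $f_\sharp : \otimes X \to \otimes Y$ and $f^\sharp : \otimes Y \to \otimes X$. Define $P_\cH(X) = \cH(I, \otimes X)$ and
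\[
p[f] = f_\sharp \circ p, \qquad \exists_f q = f^\sharp \circ q .
\]
The product is $p \cdot q = \nabla_\sharp \circ (p \otimes q)$, where $\nabla : X + X \to X$ is the codiagonal, and the unit is $(\emptyset \to X)_\sharp$.

\begin{proposition}\label{prop:doctrine}
If $\cH$ is small and relational, then $P_\cH$ is a doctrine.
\end{proposition}

\begin{definition}[Model]
Let $Q$ be a quantale in~$\cE$. A \define{model} of $P$ assigns an object $M_A$ to each sort~$A$. Writing $M^X$ for the product over the variables in~$X$, it also provides monotone monoid homomorphisms $\sem{-} : P(X) \to \cE(M^X,Q)$ such that, for $f : X \to Y$,
\begin{align*}
\sem{p[f]}(b) &= \sem{p}(b \circ f),\\
\sem{\exists_f q}(a) &= \textstyle\bigvee \{ \sem{q}(b) \mid b \circ f = a \}.
\end{align*}
It \define{separates} $p$ from $q$ if $\sem{p} \not\leq \sem{q}$. It is \define{faithful} if it does so whenever $p \not\leq q$.
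\end{definition}

The next proposition is the correspondence of~\cite{FS}, with the order added.

\begin{proposition}\label{prop:models}
A small relational $\cH$ embeds in $\Rel^{\cE}(Q)$ if and only if $P_\cH$ has a faithful model in $(\cE,Q)$. A faithful model with all maps $\sem{-}$ surjective gives a full embedding.
\end{proposition}

\section{Arbitrary Toposes}
We can now state the strengthened form of theorem~\ref{thm:MG}.

\begin{theorem}\label{thm:main}
Let $\cH$ be a small ordered hypergraph category with set of objects~$\Lambda$.
\begin{enumerate}
\item $\cH$ embeds over some topos if and only if it is relational.
\item $\cH$ embeds fully in $\Rel^{\cE}(Q)$, for some Grothendieck topos~$\cE$ and quantale~$Q$, if and only if it is a relational quantaloid.
\end{enumerate}
In both cases the topos can be taken to be $[\Ctx_\Lambda,\Set]$.
\end{theorem}

Applying part 1 to a category given by generators and inequalities yields a completeness theorem.

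\begin{corollary}
Let $\Gamma$ be a set of inequalities between string diagrams. An inequality holds in every interpretation of $\Gamma$ by generalized relations if and only if it follows from $\Gamma$, the inequalities~\eqref{eq:relational} and the axioms of ordered hypergraph categories.
\end{corollary}

\begin{example}
Call $d_A = \epsilon \circ \eta$ the dimension of~$A$. The inequalities~\eqref{eq:relational} give $d_A \leq d_A \circ d_A \leq d_A$, so dimensions are idempotent. Hence complex matrices, spans of finite sets and cospans of finite sets, with their usual Frobenius algebras, do not embed over any topos, however they are ordered.
\end{example}

\begin{example}\label{ex:semilattice}
No one Grothendieck topos serves for all~$\cH$. Let $L$ be a meet-semilattice with a top element. Take its elements as objects, and the elements below $a \wedge b$ as morphisms $a \to b$. With meet as both composition and tensor, and $a$ as the identity and as all four Frobenius maps on~$a$, this is a relational category in which $d_a = a$. In $\Rel^{\cE}(Q)$ the dimension of an object depends only on its support. So an embedding over~$\cE$ requires at least as many subterminal objects as $L$ has elements.
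\end{example}

\section{Sets}
Most applications use relations between ordinary sets. Here a relation that lies below a diagonal matrix is itself diagonal. We give this property a name.

\begin{definition}
A doctrine is \define{crisp} if $p \leq \exists_f r$ implies $p \leq p \cdot e_f$.
\end{definition}

To express the second example of the introduction we need the converses of~\eqref{eq:relational}.

\begin{definition}
For a sort $A$, the \define{tests} on $A$ are the maps
\[
i_A : \emptyset \to \{y\}, \qquad m_A : \{y,y'\} \to \{y\},
\]
with $y$ and $y'$ of sort~$A$. A test $t$ \define{holds} if $e_t = 1$. We call $A$ \define{inhabited} if $i_A$ holds, and \define{subterminal} if $m_A$ holds. A scalar $s$ \define{forces}~$t$ if $s \cdot e_t = s$. A doctrine is \define{decisive} if, whenever $p \not\leq q$, every test forced by $|p|$ holds.
\end{definition}

We apply these terms to $\cH$ through~$P_\cH$. Thus $A$ is inhabited when $\epsilon \circ \eta = 1_I$, and subterminal when $\eta \circ \epsilon = 1_A$. The following lemma is the technical core of the paper.

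\begin{lemma}\label{lem:henkin}
Let $P$ be a crisp doctrine. Let $M_A$ be empty if $A$ is not inhabited, a singleton if $A$ is inhabited and subterminal, and countably infinite otherwise. Suppose that $p \not\leq q$ and that every test forced by $|p|$ holds. Then $P$ has a model in $\Set$, on the sets $M_A$, that separates $p$ from~$q$.
\end{lemma}

The sets in this lemma do not depend on $p$ and~$q$, so the models can be combined.

\begin{theorem}\label{thm:set}
A small ordered hypergraph category embeds over $\Set$ if and only if it is relational, crisp and decisive. In that case there is an embedding that uses only countable sets.
\end{theorem}

\begin{remark}\label{rem:finite}
These conditions amount to finitely many first-order sentences about objects and morphisms. Every $e_f$ is a product of equality predicates and dimensions, all idempotent. By~\eqref{eq:ef} it is therefore enough to require crispness when $f$ is the sum of a test and an identity. The remaining variables, here and in the definition of decisiveness, can be tensored into one.
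\end{remark}

\section{Boolean Toposes}
Decisiveness is not preserved by products, since a test may hold in one factor and fail in another. To describe what can be modelled by a \emph{family} of set-based models, we let each inequality use the tests forced by its own left-hand side.

\begin{definition}
A \define{precongruence} on a doctrine is a family of preorders $\preceq$ on the sets $P(X)$ that contains $\leq$ and makes products, substitutions and the maps $\exists_f$ monotone. It is \define{crisp} if $p \preceq \exists_f r$ implies $p \preceq p \cdot e_f$.

For a scalar~$s$, let $\preceq_s$ be the least crisp precongruence such that $1 \preceq_s e_t$ for every test $t$ forced by~$s$. The doctrine is \define{locally decisive} if
\begin{equation}\label{eq:rule}
p \preceq_{|p|} q \quad\text{implies}\quad p \leq q .
\end{equation}
\end{definition}

\begin{theorem}\label{thm:boolean}
For a small ordered hypergraph category~$\cH$, the following are equivalent.
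\begin{enumerate}
\item $\cH$ embeds over a Boolean topos.
\item $\cH$ embeds in a product of categories $\Rel^{\Set}(Q_i)$.
\item $\cH$ is relational and locally decisive.
\end{enumerate}
\end{theorem}

\begin{example}\label{ex:cartesian}
The rule~\eqref{eq:rule} is automatic in the cartesian case, where $p \leq 1$ and $p \leq p \cdot p$ for all~$p$. There the relation $s \cdot u \leq v$ between $u$ and $v$ is a crisp precongruence, and it relates $1$ to $e_t$ whenever $s$ forces~$t$. So $p \preceq_{|p|} q$ gives $p \leq |p| \cdot p \leq q$. The gap between theorems~\ref{thm:main} and~\ref{thm:boolean} therefore only opens when predicates behave as resources.
\end{example}

\section{No Finite Axiomatization}
The rule~\eqref{eq:rule} stands for infinitely many implications, one for each shape of derivation of $p \preceq_{|p|} q$. This cannot be avoided. We regard small strict ordered hypergraph categories as first-order structures, with a sort of objects, a sort of morphisms, and symbols for all the structure.

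\begin{theorem}\label{thm:nonfinite}
For every $n \geq 4$ there is a small strict relational hypergraph category $\cH_n$, on two generating objects, such that:
\begin{enumerate}
\item $\cH_n$ does not embed over any Boolean topos.
\item Any $n-1$ morphisms of $\cH_n$ lie in a hypergraph subcategory that contains all the objects and embeds over a Boolean topos.
\end{enumerate}
Consequently, no finite set of first-order sentences defines the class of categories that embed over Boolean toposes.
\end{theorem}

The categories $\cH_n$ are built around an argument of length~$n$. A scalar forces a sort $A$ to be subterminal. This joins up a chain of $n$ inequalities, and the chain shows that a relation on a second sort $B$ is diagonal. If any link is removed, the argument can no longer be made.

The three ranges we have found are thus all different. Each $\cH_n$ embeds over a presheaf topos but over no Boolean one. By example~\ref{ex:cartesian}, the category of example~\ref{ex:semilattice} embeds over a Boolean topos, but it does not embed over $\Set$ once $L$ has three elements.

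\section{Conclusion}
We have determined which small ordered hypergraph categories can be faithfully modelled by generalized relations:
\begin{itemize}
\item over arbitrary toposes, the relational ones;
\item over Boolean toposes, the locally decisive ones among these, a class with no finite axiomatization;
\item over sets, the relational ones that are crisp and decisive.
\end{itemize}
The choice of topos is therefore an essential parameter of the construction, whereas the signature has no effect on which categories embed.

The signature does affect fullness. Linear relations between finite-dimensional real vector spaces form a full subcategory of a category of algebraic relations, yet they are not a quantaloid. We have not characterized the full subcategories for non-empty signatures, nor the range for a variety fixed in advance. The corresponding questions for the span construction of~\cite{MG} also remain open here.

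\begin{thebibliography}{99}
\bibitem{MG} D.~Marsden and F.~Genovese, ``Custom hypergraph categories via generalized relations,'' arXiv:1703.01204, 2017.
\bibitem{Fong} B.~Fong, ``The algebra of open and interconnected systems,'' D.Phil.\ thesis, University of Oxford, 2016.
\bibitem{FS} B.~Fong and D.~I. Spivak, ``Hypergraph categories,'' \emph{J. Pure Appl. Algebra}, vol.~223, 2019. arXiv:1806.08304.
\bibitem{Shulman} M.~Shulman, ``Framed bicategories and monoidal fibrations,'' \emph{Theory Appl. Categ.}, vol.~20, 2008.
\bibitem{Siqueira} J.~Siqueira, ``Double-functorial representation of regular hyperdoctrines,'' arXiv:2508.06637, 2025.
\bibitem{Lawvere} F.~W. Lawvere, ``Equality in hyperdoctrines and comprehension schema as an adjoint functor,'' \emph{Proc. Sympos. Pure Math.}, vol.~17, 1970.
\bibitem{JL} G.~Jen\v{c}a and B.~Lindenhovius, ``Monoidal quantaloids,'' arXiv:2504.18266, 2025.
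\bibitem{CW} A.~Carboni and R.~F.~C. Walters, ``Cartesian bicategories I,'' \emph{J. Pure Appl. Algebra}, vol.~49, 1987.
\bibitem{FreydScedrov} P.~J. Freyd and A.~Scedrov, \emph{Categories, Allegories}. North-Holland, 1990.
\bibitem{BSS} F.~Bonchi, J.~Seeber and P.~Soboci\'nski, ``Graphical conjunctive queries,'' in \emph{Proc. CSL}, 2018.
\bibitem{Green} T.~J. Green, ``Containment of conjunctive queries on annotated relations,'' \emph{Theory Comput. Syst.}, vol.~49, 2011.
\bibitem{JT} A.~Joyal and M.~Tierney, ``An extension of the Galois theory of Grothendieck,'' \emph{Mem. Amer. Math. Soc.}, no.~309, 1984.
\bibitem{Pitts} A.~M. Pitts, ``Applications of sup-lattice enriched category theory to sheaf theory,'' \emph{Proc. London Math. Soc.}, vol.~57, 1988.
\bibitem{Henkin} L.~Henkin, ``The completeness of the first-order functional calculus,'' \emph{J. Symbolic Logic}, vol.~14, 1949.
\bibitem{Girard} J.-Y. Girard, ``Linear logic,'' \emph{Theoret. Comput. Sci.}, vol.~50, 1987.
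\bibitem{Monk} J.~D. Monk, ``On representable relation algebras,'' \emph{Michigan Math. J.}, vol.~11, 1964.
\end{thebibliography}

\appendix

\subsection{Predicates}

\begin{proof}[Proof of proposition~\ref{prop:doctrine}]
All the operations are monotone. Each equation in D1, D3 and D4, and each monoid law, compares two composites of cospans applied to a tensor of predicates. In each case the composites are isomorphic cospans. For D3 both are $Y \to W \leftarrow Z$, and for D4 both are $Y + X \to Y \leftarrow X$.

For D2 we need $1 \leq f_\sharp \circ f^\sharp$ and $f^\sharp \circ f_\sharp \leq 1$. These inequalities are stable under composition and sums of maps, and hold for bijections. So it suffices to check them for $i_A$ and~$m_A$. For $i_A$ they are~\eqref{eq:relational}. For $m_A$ the first is the special law. The second follows by cutting the middle wire in the Frobenius law:
\begin{align*}
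\delta \circ \mu &= (1 \otimes \mu) \circ (\delta \otimes 1)\\
&\leq (1 \otimes \mu) \circ (1 \otimes (\eta \circ \epsilon) \otimes 1) \circ (\delta \otimes 1) = 1 \otimes 1 . \qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of proposition~\ref{prop:models}]
In $\Rel^{\cE}(Q)$ the states of $M^X$ are the maps $M^X \to Q$. Their product is pointwise, and substitution and $\exists_f$ are given by the formulas in the definition of a model. So an embedding $F$ gives a faithful model with $M_A = FA$.

Conversely, replace $\cH$ by the equivalent category whose objects are lists, and regard lists as contexts. Bending wires is an order isomorphism $h \mapsto \hat h$ from the morphisms $X \to Y$ to $P_\cH(X+Y)$. In any hypergraph category it sends $h' \circ h$ to $\exists y.\, \hat h(x,y) \cdot \hat h'(y,z)$, and sends a tensor to a product in disjoint variables. It sends identities, symmetries and Frobenius maps to predicates~$e_f$, with $f$ determined by the corresponding cospan. A model preserves all these expressions. Hence $X \mapsto M^X$ and $h \mapsto \sem{\hat h}$ define a monotone hypergraph functor. It reflects the order if the model is faithful, and is full if the maps $\sem{-}$ are surjective.
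\end{proof}

\subsection{Arbitrary Toposes}

Call a doctrine \define{complete} if each $P(X)$ is a complete lattice, and products and substitutions preserve joins in each argument. The construction of internal joins in the next lemma is that of~\cite[Chapter VI]{JT}.

\begin{lemma}\label{lem:presheaf}
A complete doctrine has a model in $\cE = [\Ctx_\Lambda,\Set]$ for which every $\sem{-}$ is an order isomorphism.
\end{lemma}
\begin{proof}
By D1, $Q = P$ is a partially ordered commutative monoid in~$\cE$. An element of its power object at stage~$X$ is a subfunctor $S \subseteq \Ctx_\Lambda(X,-) \times Q$. Put
\[
\sup S = \textstyle\bigvee \{ \exists_f q \mid (f,q) \in S \} \in P(X).
\]
By D2,
\begin{equation}\label{eq:sup}
\sup S \leq p \iff q \leq p[f] \text{ for all } (f,q) \in S .
\end{equation}
We check naturality. For $g : X \to Z$ the restriction of $S$ is $S[g] = \{(h,q) \mid (hg,q) \in S\}$. If $(h,q) \in S[g]$ then $q \leq (\sup S)[g][h]$, and so $\sup S[g] \leq (\sup S)[g]$. Conversely, let $(f,q) \in S$ and form the pushout as in~D3. As $S$ is a subfunctor and $f'g = g'f$, we have $(f',q[g']) \in S[g]$. Hence
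\[
(\exists_f q)[g] = \exists_{f'}(q[g']) \leq \sup S[g].
\]
Taking the join over $(f,q)$ gives the reverse inequality.

So $\sup$ is a morphism of~$\cE$, and~\eqref{eq:sup} says that it is the internal join. By D4,
\[
p \cdot \sup S = \textstyle\bigvee \{ \exists_f(p[f] \cdot q) \mid (f,q) \in S \},
\]
which is the internal distributive law. Thus $Q$ is a quantale.

Let $M_A = \Ctx_\Lambda(\{y\},-)$ with $y$ of sort~$A$, so that $M^X \cong \Ctx_\Lambda(X,-)$. The Yoneda lemma gives isomorphisms of ordered monoids $P(X) \cong \cE(M^X,Q)$ that commute with substitution. They also commute with its left adjoints. On the right-hand side these adjoints are the joins appearing in the definition of a model.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:main}]
In any $\Rel^{\cE}(Q)$ we have $1_A(a,a') \leq k = (\eta \circ \epsilon)(a,a')$ and $\epsilon \circ \eta = \bigvee_a k \leq k$. Embeddings reflect these inequalities, so the condition in part 1 is necessary.

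Conversely, let $\cH$ be relational. Let $D(X)$ be the set of down-closed subsets of $P_\cH(X)$, ordered by inclusion. Define each operation on $D$ by applying it elementwise and closing downwards. In every equation required of a doctrine, each predicate variable occurs exactly once on each side, so these equations pass to~$D$. The unit and counit inequalities of D2 pass to $D$ for the same reason. Joins are unions and the operations preserve them. So $D$ is a complete doctrine. The map $p \mapsto {\downarrow} p$ preserves the operations, and preserves and reflects the order. Composing it with the model of lemma~\ref{lem:presheaf} gives a faithful model of~$P_\cH$, and proposition~\ref{prop:models} applies.

For part 2, let $\cE$ be a Grothendieck topos. The posets $\cE(A \times B,Q)$ are complete. Composition with a fixed relation has a right adjoint, given by residuation, and so preserves joins. A full embedding is an order isomorphism on hom-sets, so $\cH$ inherits both properties.

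Conversely, let $\cH$ be a relational quantaloid. Substitution is a composition in~$\cH$, and $p \cdot q = \nabla_\sharp \circ (1 \otimes q) \circ p$. So $P_\cH$ is complete, and lemma~\ref{lem:presheaf} and proposition~\ref{prop:models} give a full embedding.
\end{proof}

\subsection{Sets}

\begin{proof}[Proof of lemma~\ref{lem:henkin}]
Put $s = |p|$. By crispness and the hypothesis on~$s$, for every test~$t$,
\begin{equation}\label{eq:star}
s \leq \exists_t r \quad\text{implies that $t$ holds.}
\end{equation}

\emph{Step 1: reduced predicates.}
Call $u \in P(Y)$ \define{reduced} if there are no distinct $y,y' \in Y$ with $u = u \cdot \eq{y}{y'}$. A non-injective map factors through a map merging two variables. So, by crispness and~\eqref{eq:ef}, $u$ is reduced exactly when $u \leq \exists_f r$ holds only for injective~$f$. In particular, anything above a reduced predicate is reduced.

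If $u$ is not reduced, then $u = \exists_m(u[m])$ for a map $m$ merging two variables. By induction on the number of variables, every $u$ can be written as
\begin{equation}\label{eq:reduce}
u = \exists_h(u[h]) \quad\text{with $u[h]$ reduced.}
\end{equation}
Apply this to~$p$. Then $p[h] \not\leq q[h]$ by D2, and $|p[h]| = s$. A model separating $p[h]$ from $q[h]$ also separates $p$ from~$q$. We may therefore assume that $p \in P(X)$ is reduced.

Let $M$ be the disjoint union of the $M_A$, regarded as a sorted set. We claim:
\begin{quote}
$(\ast)$ If $u \in P(V)$ is reduced and $s \leq |u|$, then every sort-preserving injection from a subset of $V$ to $M$ extends to one defined on all of~$V$.
\end{quote}
If $V$ has a variable of sort~$A$, then $|u|$ has the form $\exists_{i_A} r$, so $A$ is inhabited by~\eqref{eq:star}. If $A$ is subterminal then $\eq{y}{y'} = 1$ for variables of that sort, so $V$ has only one such variable. For the other sorts occurring in~$V$, the set $M_A$ is infinite. This proves~$(\ast)$. In particular we may regard $X$ as a subset of~$M$.

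\emph{Step 2: an ordered monoid.}
Let $\mathcal{Y}$ be the set of finite $Y$ with $X \subseteq Y \subseteq M$. All sorts occurring in $M$ are inhabited. So $e_\iota = 1$ for every inclusion $\iota : Y \to Y'$ in~$\mathcal{Y}$, by D3 and induction on the number of new variables. Hence
\begin{equation}\label{eq:retract}
\exists_\iota(u[\iota]) = u ,
\end{equation}
and substitution along $\iota$ is an order embedding. Let $L$ be the directed union of the $P(Y)$ for $Y \in \mathcal{Y}$. It is a partially ordered commutative monoid. For any context~$Z$, any $u \in P(Z)$ and any sort-preserving $b : Z \to M$, there is a well-defined element $u[b] \in L$.

\emph{Step 3: a distinguished subset.}
For $Y \in \mathcal{Y}$ put
\[
G_Y = \{ u \in P(Y) \mid u \text{ is reduced and } p \leq \exists_{X \to Y}\, u \}.
\]
This set is up-closed, and its elements satisfy $s \leq |u|$. We claim that $u \in G_Y$ if and only if $u[\iota] \in G_{Y'}$. It suffices to treat $Y' = Y + \{z\}$.

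The inequalities required of $u$ and $u[\iota]$ are the same, by~\eqref{eq:retract}. If $u$ is not reduced then neither is $u[\iota]$. It remains to rule out that $u \in G_Y$ and $u[\iota] = u[\iota] \cdot \eq{y}{y'}$ for distinct $y,y' \in Y'$.

If both variables lie in~$Y$, then injectivity of substitution along $\iota$ contradicts reducedness of~$u$. Otherwise we may take $y \in Y$ and $y' = z$. Their sort $A$ is not subterminal, because $M_A$ has two distinct elements. Work in the context $Y + \{z,z'\}$, with $z'$ a new variable of sort~$A$. Substitution gives $u = u \cdot \eq{y}{z}$ and $u = u \cdot \eq{y}{z'}$. If $m$ merges $y$ and~$z$, then
\[
\eq{y}{z} \cdot \eq{y}{z'} = \exists_m(\eq{z}{z'}[m]) \leq \eq{z}{z'} .
\]
Thus $u \leq u \cdot \eq{z}{z'}$. Quantifying the variables of~$Y$, using D3 and D4, we obtain
\[
s \leq |u| \leq |u| \cdot \eq{z}{z'} = \exists_{m_A} |u|
\]
in $P(\{z,z'\})$. By~\eqref{eq:star}, $A$ is subterminal, a contradiction.

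The $G_Y$ therefore assemble into an up-closed set $G \subseteq L$ with $G \cap P(Y) = G_Y$. We have $p \in G$ and $q \notin G$.

\emph{Step 4: witnesses.}
Let $f : W \to Z$, $u \in P(Z)$, $a : W \to M$ and $c \in L$. We claim that
\begin{equation}\label{eq:witness}
\begin{split}
&c \cdot (\exists_f u)[a] \in G \iff{}\\
&\qquad c \cdot u[b] \in G \text{ for some $b : Z \to M$ with $bf = a$.}
\end{split}
\end{equation}
The right-hand side implies the left, since $u[b] \leq (\exists_f u)[f][b] = (\exists_f u)[a]$.

For the converse, choose $Y \in \mathcal{Y}$ that contains the image of~$a$ and has $c \in P(Y)$. Let $f' : Y \to V$ and $a' : Z \to V$ be the pushout of $a : W \to Y$ and~$f$. By D3 and D4,
\[
c \cdot (\exists_f u)[a] = \exists_{f'} v, \quad\text{where } v = c[f'] \cdot u[a'].
\]
Choose $h : V \to V'$ for $v$ as in~\eqref{eq:reduce}. Then $\exists_{hf'}(v[h]) = \exists_{f'} v$ lies in~$G_Y$. It is reduced, so $hf'$ is injective. Also $s \leq |\exists_{f'} v| = |v[h]|$. By~$(\ast)$ we may identify $V'$ with a member of $\mathcal{Y}$ in such a way that $hf'$ is the inclusion. Now $v[h]$ is reduced, and
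\[
p \leq \exists_{X \to Y}\, \exists_{hf'}(v[h]) = \exists_{X \to V'}(v[h]).
\]
So $v[h] \in G$. Finally $v[h] = c \cdot u[b]$ for $b = ha'$, and $bf = hf'a = a$.

\emph{Step 5: the quantale.}
For $S \subseteq L$ put
\[
S^\perp = \{ c \in L \mid c \cdot u \notin G \text{ for all } u \in S \}.
\]
As for any commutative monoid with a distinguished subset~\cite{Girard}, the sets $S$ with $S = S^{\perp\perp}$ form a commutative quantale~$Q$ under inclusion. Its joins are $(\bigcup_i S_i)^{\perp\perp}$ and its unit is $\{1\}^{\perp\perp}$. Its product satisfies $S^{\perp\perp} \otimes T^{\perp\perp} = (S \cdot T)^{\perp\perp}$ for all $S,T \subseteq L$. Define
\[
\sem{u}(b) = \{ u[b] \}^{\perp\perp}.
\]
This preserves products, units and substitution. It is monotone because $G$ is up-closed. By~\eqref{eq:witness},
\[
\{ (\exists_f u)[a] \}^\perp = \{ u[b] \mid bf = a \}^\perp ,
\]
so it preserves~$\exists_f$. We thus have a model. Since $1 \in \{q\}^\perp$ and $1 \notin \{p\}^\perp$, we have $\{p\}^{\perp\perp} \not\subseteq \{q\}^{\perp\perp}$. So $\sem{p} \not\leq \sem{q}$ at the inclusion $X \to M$.
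\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:set}]
Suppose that $\cH$ embeds over~$\Set$. It is relational by theorem~\ref{thm:main}, and $P_\cH$ has a faithful model in~$\Set$.

Let $p \leq \exists_f r$ and fix~$a$. If $a = bf$ for some~$b$, then $\sem{e_f}(a) = k$. If not, then $\sem{p}(a) \leq \sem{\exists_f r}(a) = \bot$. In both cases $\sem{p}(a) \leq \sem{p \cdot e_f}(a)$, so $\cH$ is crisp.

Next let $|p|$ force a test $t$ that does not hold. By faithfulness $\sem{e_t}$ is not constantly~$k$, so it takes the value $\bot$ somewhere. Then $\sem{|p|} = \bot$, so $\sem{p}$ is constantly~$\bot$, and $p \leq q$ for every~$q$. Thus $\cH$ is decisive.

Conversely, suppose that $\cH$ is relational, crisp and decisive. For each pair $p \not\leq q$, lemma~\ref{lem:henkin} gives a separating model in a quantale~$Q_{p,q}$, always on the same countable sets. Together these form a faithful model in $\prod Q_{p,q}$, and proposition~\ref{prop:models} applies.
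\end{proof}

\subsection{Boolean Toposes}

\begin{proof}[Proof of theorem~\ref{thm:boolean}]
$(2 \Rightarrow 1)$ A product of categories $\Rel^{\Set}(Q_i)$ indexed by a set $J$ is $\Rel^{\cE}(Q)$ for the Boolean topos $\cE = \Set^J$ and the quantale $Q = (Q_i)_{i \in J}$.

$(1 \Rightarrow 3)$ By theorem~\ref{thm:main}, $\cH$ is relational. Take a faithful model in a Boolean topos and argue in its internal logic, which is classical. For a scalar~$s$, write $u \sqsubseteq v$ if the formula
\[
\sem{s} \neq \bot \;\Rightarrow\; \forall a.\, \sem{u}(a) \leq \sem{v}(a)
\]
is valid. This is a precongruence. It is crisp by the case distinction used in the previous proof. Suppose that $s$ forces~$t$. Each value $\sem{e_t}(a)$ is $k$ or~$\bot$, and $\sem{s} \otimes \sem{e_t}(a) = \sem{s}$. So the value is $k$ if $\sem{s} \neq \bot$, that is, $1 \sqsubseteq e_t$. Hence $\sqsubseteq$ contains~$\preceq_s$.

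Now let $s = |p|$ and $p \preceq_s q$. If $\sem{s} \neq \bot$ then $\sem{p} \leq \sem{q}$ by the above. If $\sem{s} = \bot$ then $\sem{p}$ is constantly~$\bot$. So $\sem{p} \leq \sem{q}$ is valid, and $p \leq q$ by faithfulness.

$(3 \Rightarrow 2)$ Fix $p \not\leq q$ and put $s = |p|$. Let $P'$ be the poset reflection of $(P_\cH,\preceq_s)$. It is a crisp doctrine, and $p \not\leq q$ in $P'$ by~\eqref{eq:rule}.

Suppose that $s$ forces a test $t : X \to Y$ in~$P'$. Let $u \in P_\cH(X)$ be $s$ regarded as a predicate in the context~$X$, so that $u \preceq_s u \cdot e_t$. By D4, $|u|$ is a multiple of~$s$, and therefore forces every test that $s$ forces in~$P_\cH$. Hence $u \preceq_{|u|} u \cdot e_t$, and~\eqref{eq:rule} gives $u \leq u \cdot e_t$. So $s$ forces $t$ already in~$P_\cH$, and $t$ holds in $P'$ by the definition of~$\preceq_s$.

Lemma~\ref{lem:henkin} now gives a model of~$P'$, and hence of~$P_\cH$, in $\Set$ that separates $p$ from~$q$. Let $J$ be the set of all pairs $p \not\leq q$. These models together form a faithful model in~$\Set^J$, and proposition~\ref{prop:models} applies.
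\end{proof}

\subsection{No Finite Axiomatization}

Fix $n \geq 4$. Let $\mathcal{F}$ be the free strict hypergraph category on two objects $A$ and~$B$ and on states, which we call boxes,
\[
s, \qquad r_0(b,c), \qquad r_i(b,c,y,y') \quad (1 \leq i \leq n).
\]
Here $s$ is a scalar, $b$ and $c$ have sort~$B$, and $y$ and $y'$ have sort~$A$. Each morphism of $\mathcal{F}$ is a diagram containing a multiset of boxes, and these multisets add under $\circ$ and~$\otimes$.

For $1 \leq j \leq n$, say that a diagram \define{avoids}~$j$ unless its multiset of boxes is exactly~$\{r_j\}$. Each diagram avoids all indices with at most one exception. The diagrams avoiding $j$ form a hypergraph subcategory $\mathcal{F}_j$ containing all the objects.

Let $Q_0$ be the quantale on the four-element lattice $\{\bot,k,\theta,k \vee \theta\}$, with $k$ and $\theta$ incomparable, unit~$k$, and $\theta \otimes \theta = \bot$. A \define{structure} consists of sets for $A$ and $B$ and an ordinary relation for each box. It determines a hypergraph functor $\mathcal{F} \to \Rel^{\Set}(Q_0)$, in which a box has value $\theta$ where its relation holds and $\bot$ elsewhere.

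A diagram with at most one box is an existentially quantified conjunction of equations and at most one atom. Where this formula is satisfied, the diagram has value $k$ if it has no box and $\theta$ if it has one. Elsewhere it has value~$\bot$. A diagram with two or more boxes is constantly~$\bot$.

We use the following structures, for $1 \leq j \leq n$. In all of them $B = \{0,1\}$.
\begin{itemize}
\item In $\fA$, we have $A = \{0\}$, $s$ is true, and each of $r_0,\dots,r_n$ holds exactly when $b = c$.
\item In $\fB_j$, we have $A = \{0,1\}$ and $s$ is false. The relation $r_0$ is $b \neq c$. For $0 < i < j$, $r_i$ holds everywhere. The relation $r_j$ is $y \neq y'$. For $i > j$, $r_i$ is $b = c$.
\item In $\fC_j$, we have $A = \{0\}$, $s$ is true, and the $r_i$ are the restrictions of those of~$\fB_j$.
\end{itemize}

\begin{lemma}\label{lem:glue}
Suppose that $p \leq q$ holds in $\fA$ and in every~$\fB_j$. Then it holds in $\fC_j$ either for all $j$ avoided by both $p$ and~$q$, or for none of them.
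\end{lemma}
\begin{proof}
If $p$ has two or more boxes, the inequality holds in every structure. Otherwise, evaluate in $\fA$ with all variables equal to~$0$. This assignment satisfies every equation and every atom. So $p$ has value $k$ or $\theta$, and it follows that $q$ has the same number of boxes as~$p$. If no box other than $s$ and $r_0$ occurs, the values in $\fC_j$ do not depend on~$j$.

In the remaining cases $p$ and $q$ have one box each. We show that $p \leq q$ holds in $\fC_j$ whenever both avoid~$j$.

Suppose first that the box of $p$ is some~$r_i$. An assignment satisfying $p$ in $\fC_j$ satisfies $p$ in~$\fB_j$, and so satisfies $q$ in~$\fB_j$. The box of $q$ is then not~$s$, so it is $r_l$ with $l \neq j$. In $\fB_j$ this relation does not depend on arguments of sort~$A$. Resetting all bound variables of sort $A$ to $0$ therefore shows that the assignment satisfies $q$ in~$\fC_j$.

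Suppose instead that the box of $p$ is~$s$, and that of $q$ is $r_l$ with $l \geq 1$ and $l \neq j$. Then $p$ has the same values in $\fC_j$ as in~$\fA$. The relation $r_l$ of $\fC_j$ contains that of~$\fA$. So the inequality passes from $\fA$ to~$\fC_j$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:nonfinite}]
For parallel diagrams, write $p \lesssim q$ if $p \leq q$ holds in~$\fA$, in every~$\fB_j$, and in $\fC_j$ for some $j$ avoided by both. By lemma~\ref{lem:glue} we may replace ``some'' by ``every''.

As $n \geq 4$, any three diagrams avoid a common~$j$, and so do all their composites and tensors. It follows that $\lesssim$ is a preorder for which $\circ$ and $\otimes$ are monotone. The inequalities~\eqref{eq:relational} hold in all structures. So the poset reflection $\cH_n$ of $(\mathcal{F},\lesssim)$ is a relational hypergraph category.

\emph{Part 2.} Any $n-1$ diagrams lie in some~$\mathcal{F}_j$. On $\mathcal{F}_j$, the preorder $\lesssim$ is the intersection of the preorders induced by $\fA,\fB_1,\dots,\fB_n$ and~$\fC_j$. So the image of $\mathcal{F}_j$ in $\cH_n$ embeds in $\Rel^{\Set}(Q_0)^{n+2}$.

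\emph{Part 1.} Put $u_0 = r_0$ and, for $1 \leq i \leq n$,
\[
u_i = \exists y.\, r_i(b,c,y,y), \qquad v_i = \exists y y'.\, r_i(b,c,y,y').
\]
The following hold in~$\cH_n$.
\begin{enumerate}
\item[(a)] $s = s \cdot \eq{y}{y'}$. In each structure either $A$ is a singleton or $s$ is false.
\item[(b)] $s \leq |u_0|$. In each structure $r_0$ is non-empty.
\item[(c)] $u_{i-1} \leq v_i$ for $1 \leq i \leq n$. In $\fA$ both sides are the diagonal. In~$\fB_j$, the right side holds everywhere if $i \leq j$, the left side is empty if $i = j+1$, and both are the diagonal if $i > j+1$. In $\fC_j$ we need only consider $j \notin \{i-1,i\}$. There the right side holds everywhere if $i < j$, and both sides are the diagonal if $i > j+1$.
\item[(d)] $u_n = u_n \cdot \eq{b}{c}$. In each structure $u_n$ is either the diagonal or empty.
\end{enumerate}
By (a), $s$ forces~$m_A$, so $v_i \preceq_s u_i$ for $1 \leq i \leq n$. With (c) and (d) this gives
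\[
u_0 \preceq_s u_1 \preceq_s \dots \preceq_s u_n = u_n \cdot \eq{b}{c}.
\]
Since $\preceq_s$ is crisp, $u_0 \preceq_s u_0 \cdot \eq{b}{c}$. By (b),
\[
s \preceq_s \exists b.\, r_0(b,b).
\]
But $s \leq \exists b.\, r_0(b,b)$ fails in every~$\fC_j$, and hence in~$\cH_n$. As $|s| = s$, the category $\cH_n$ is not locally decisive, and theorem~\ref{thm:boolean} gives part~1.

\emph{The consequence.} The relation $\preceq_{|p|}$ is generated by finitary rules. So $p \preceq_{|p|} q$ holds exactly when it has a finite derivation, whose side conditions are equations and inequalities in~$\cH$. Fix the shape of a derivation, and replace the finitely many objects and morphisms in it by variables. The statement that its side conditions imply $p \leq q$ is a universal first-order sentence. Let $T$ be the set of all these sentences. By theorem~\ref{thm:boolean}, a strict relational hypergraph category embeds over a Boolean topos if and only if it satisfies~$T$.

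Suppose that finitely many first-order sentences defined the same class. By compactness, they would follow from the axioms of strict relational hypergraph categories together with a finite subset $T_0 \subseteq T$. Choose $n \geq 4$ larger than the number of morphism variables in each member of~$T_0$. By part~2, every assignment to the variables of such a sentence lies in a subcategory of $\cH_n$ that satisfies~$T$. So $\cH_n$ satisfies $T_0$ and belongs to the class, contradicting part~1.
\end{proof}

\end{document}
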